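\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\Spin{\operatorname{Spin}}
\def\End{\operatorname{End}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cR{\mathcal R}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\so{\mathfrak{so}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dof}{Definition}[section]
\newenvironment{pf}{\noindent{\bf Proof:}}{\qed\medskip}

\begin{document}
\title[BPS preons in arbitrary signature]
{Classification of BPS preons and the supersymmetry gap of
eleven-dimensional supergravity in signatures $(6,5)$ and $(2,9)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eleven-dimensional supergravity has real forms in the signatures $(10,1)$,
$(2,9)$ and $(6,5)$. A background with exactly 31 Killing spinors is called a
BPS preon. It is known that there is none in Lorentzian signature. We prove
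that a preon exists in signature $(6,5)$ and that it is the only one, locally,
in any signature and over $\C$: it is flat space with the constant flux
$$
dx^1\wedge dx^2\wedge(dx^3\wedge dx^4+dx^5\wedge dz),
$$
where the $dx^i$ span a maximal null subspace. In signature $(2,9)$ we prove
that a background with at least 29 Killing spinors is either maximally
supersymmetric or locally isomorphic to one symmetric space, which has exactly
30. This solves the supersymmetry gap problem in both non Lorentzian
signatures and determines the submaximal models. The proofs reduce the
curvature of the spinor connection along null planes to an $8\times 8$ matrix.
\end{abstract}
\maketitle

\section*{Introduction}
Eleven-dimensional supergravity is modelled on a Poincar\'e super algebra
$\so(V)+V+S$ with $\dim V=11$ and $\dim S=32$. The classification of
Alekseevsky and Cort\'es \cite{AC} contains three real algebras of this size.
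Up to the sign of the metric, their signatures are $(10,1)$, $(2,9)$ and
$(6,5)$. Hull \cite{Hu} showed that the corresponding theories, called $M$,
$M^*$ and $M'$, are related by dualities.

The algebra determines the Killing spinor equation of the theory \cite{FS}. The
geometric sequel to the classification of the algebras is therefore the
question how much of the odd part $S$ survives on a solution of the field
equations. Throughout, a metric $g$ of signature $(p,q)$ has $p$ plus signs,
the Clifford relation is $v^2=g(v,v)$ (opposite to \cite{AC}), and forms act on
spinors by Clifford multiplication.

\begin{dof}
A {\bf background} is a connected, simply connected spin manifold $(M,g)$ of one
of the three signatures with a closed $4$-form $F$ such that $G=-24F$ satisfies
$$
d*G+\tfrac12G\wedge G=0,\qquad
\operatorname{Ric}(X,Y)=\tfrac12g(\iota_XG,\iota_YG)-\tfrac16g(G,G)g(X,Y).
$$
A {\bf Killing spinor} is a parallel section for the connection
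$$
D_X=\nabla_X+\beta_X,\qquad \beta_X=XF-3FX .
$$
We denote by $N\le 32$ the dimension of the space of Killing spinors.
\end{dof}

The orientation is fixed by the action of the volume element on $S$, as in
\cite{GP}. {\bf Complex backgrounds} are defined by the same equations for
holomorphic $g$ and $F$.

The {\bf supersymmetry gap problem} asks for the largest value $N<32$. The
extreme case $N=31$ would realize the {\bf BPS preons}, which were proposed in
\cite{BAIL} as the constituents of all BPS states of $M$-theory. In Lorentzian
signature, Gran, Gutowski, Papadopoulos and Roest excluded $N=31$ \cite{GGPR},
and the first three of these authors excluded $N=30$ \cite{GGP}. Michelson's
plane wave has $N=26$ \cite{Mi}; see \cite{DGS} for recent work. We know of no
earlier result on the problem in the other two signatures.

We solve it in both. The answer is given by two metrics on $\R^{11}$:
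\begin{align*}
M_{31}:\quad g&=2\sum_{i=1}^5dx^idy^i+dz^2,\\
F&=dx^1\wedge dx^2\wedge(dx^3\wedge dx^4+dx^5\wedge dz);\\[4pt]
M_{30}:\quad g&=2\sum_{i=1}^2dx^idy^i-48(x^1dx^2)^2-\sum_{j=1}^7(dz^j)^2,\\
F&=dx^1\wedge dx^2\wedge(dz^1\wedge dz^2+dz^3\wedge dz^4+dz^5\wedge dz^6).
\end{align*}
They are backgrounds with $N=31$ and $N=30$ respectively. We prove:
\begin{itemize}
\item[1)] Every background with $N=31$, of any signature or complex, is locally
isomorphic to $M_{31}$ or its complexification (Theorem \ref{T31}).
\item[2)] Every background of signature $(2,9)$ with $29\le N<32$ is locally
isomorphic to $M_{30}$ (Theorem \ref{T30}).
\end{itemize}
Thus the field equations admit a preon, and only the reality condition removes
it from the Lorentzian theory. Statement 1) contains a new proof of the theorem
of \cite{GGPR}. Table \ref{Tab} summarizes the results. We do not determine the
Lorentzian gap, nor the backgrounds with $N=29$ or $30$ in signature $(6,5)$.

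\begin{table}[ht]
\caption{\label{Tab}The largest number $N<32$ of Killing spinors}
\begin{tabular}{|c|c||c|c|}\hline
signature & theory & largest $N<32$ & local models\\ \hline\hline
$(6,5)$ & $M'$ & {\bf 31} & $M_{31}$ only\\ \hline
$(2,9)$ & $M^*$ & {\bf 30} & $M_{30}$ only\\ \hline
complex & & {\bf 31} & $M_{31}^{\C}$ only\\ \hline
\end{tabular}
\end{table}

As in \cite{GGPR}, we express the curvature $\cR$ of $D$ through the space $K$
of spinors normal to the Killing spinors. The proofs in \cite{GGPR,GGP} then go
through the $\Spin(V)$-orbits of $K$, which are already very complicated for
$\dim K=3$. We avoid this by varying a null bivector $b$ instead. The operator
$b\,\cR(b)\,b$ is essentially $F_b^2+c$, where $F_b$ is a $2$-form in seven
dimensions and $c$ is a scalar. If $\dim K\le3$, these operators determine
$\cR$, and their small rank forces the algebraic type of $F$. A second
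reduction, along null lines, finishes the case of signature $(2,9)$.

For $\cR=0$ the first reduction gives the Pl\"ucker relation $F_b\wedge F_b=0$,
which underlies the classification of maximally supersymmetric backgrounds in
\cite{FP}. The operator in the second reduction is familiar from plane waves
\cite{GH,CLP}.

\section{The curvature of the spinor connection and its null reductions}
\subsection{The curvature}
Let $V$ be a tangent space of a real or complex background and $S$ its spinor
module. We identify $V\cong V^*$ and $\wedge V\cong C\!\ell(V)$, and denote by
$(e_a)$, $(e^a)$ dual bases of $V$. The module $S$ carries a symplectic form
$\langle\cdot,\cdot\rangle$ for which forms of degree $1,2,5$ are skew adjoint
and forms of degree $0,3,4$ are self adjoint. We have
$\End S=\bigoplus_{r\le5}\wedge^rV$, and $\wedge^{11-r}V$ has the same image in
$\End S$ as $\wedge^rV$. This defines the components of degree $0,\dots,5$ of
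an endomorphism.

A subspace of $V$ is called {\bf null} if $g$ vanishes on it. A spinor
$\nu\ne0$ is {\bf pure} if the null space $\{v\in V\mid v\nu=0\}$ has dimension
5. We use the following classical facts \cite{Ha,I}.
\begin{itemize}
\item[(S1)] The pure spinors form the only closed orbit of $\Spin(11,\C)$ in
$P(S)$. It has dimension 15.
\item[(S2)] $\so(7,\C)\eta=\eta^\perp$ for every spinor $\eta\in\C^8\setminus0$.
\item[(S3)] Any two real spinors of $\Spin(7)$ are fixed by a subgroup $SU(3)$,
acting in the standard way on some $\R^6\subset\R^7$.
\item[(S4)] A real semi spinor of $\Spin(1,9)$ is annihilated by a non zero null
vector (its Dirac current, if the spinor is non zero).
\end{itemize}

Let $R(X,Y)\in\wedge^2V$ be the curvature of $\nabla$ on spinors. The curvature
of $D$ is $\cR=R+R'+Q$, where
\begin{align}
R'(X,Y)={}&Y\nabla_XF-3(\nabla_XF)Y-X\nabla_YF+3(\nabla_YF)X,\notag\\
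Q(X,Y)={}&XFYF-YFXF-3(XF^2Y-YF^2X)\label{Q}\\
&-6F(X\wedge Y)F+9(FXFY-FYFX).\notag
\end{align}

\begin{dof}
A $2$-form $T$ on $V$ with values in $S$ or $\End S$ is {\bf traceless} if
$\sum_ae^aT(e_a,Y)=0$ for all $Y\in V$.
\end{dof}

The field equations and $dF=0$ imply that $\cR$ is traceless \cite[\S2.3 and
Appendix]{GP}; see also \cite[\S2]{GGPR}. This is an identity in the Clifford
algebra, valid over $\C$ and hence in each signature. It is the only
consequence of the field equations needed for the classification.

\begin{lemma}\label{deg}
The tensor $\cR-Q$ has no component of degree $4$, and it determines $R$ and
$\nabla F$.
\end{lemma}
\begin{pf}
For a $4$-form $\alpha$ we have
$Y\alpha-3\alpha Y=-2Y\wedge\alpha+4\iota_Y\alpha$. So $R'$ has degrees $3$ and
$5$, whereas $R$ has degree $2$. If $R'=0$, then
$(\nabla_XF)(Y,Z,\cdot,\cdot)$ is symmetric in $X,Y$ and skew symmetric in
$Y,Z$, hence zero.
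\end{pf}

\subsection{Null lines and null planes}
For a null vector $X\ne0$ put $V_X=X^\perp/\langle X\rangle$ and $S_X=XS$. Then
$S_X$ is a 16-dimensional irreducible $C\!\ell(V_X)$-module. The formula
$(Xs,t)=\langle s,t\rangle$, $t\in S_X$, defines a non degenerate symmetric form
on it, for which vectors are self adjoint. For $\alpha\in\wedge V$ let
$\alpha_X$ be the form on $V_X$ induced by $\iota_X\alpha$.

A {\bf null bivector} is an element $b=X\wedge Y\ne0$ such that $X,Y$ span a
null plane $\Pi$. Put $V_b=\Pi^\perp/\Pi$ and $S_b=bS=\ker X\cap\ker Y$. Then
$S_b$ is an 8-dimensional irreducible $C\!\ell(V_b)$-module. It has the non
degenerate symmetric form $(bs,t)=\langle s,t\rangle$, for which vectors and
$2$-forms are skew adjoint. Let $\alpha_b$ be the form on $V_b$ induced by
$\alpha(X,Y,\dots)$. We have
\begin{equation}\label{sand}
X\alpha X=2\alpha_XX,\qquad b\,\alpha\,b=-4\alpha_b\,b .
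\end{equation}
Indeed, let $X'$ be null with $g(X,X')=1$. In a basis adapted to
$\langle X,X'\rangle\oplus\langle X,X'\rangle^\perp$, only the monomials of
$\alpha$ containing $X'$ and not $X$ contribute to $X\alpha X$, and $XX'X=2X$.
The second formula follows by applying the first twice. In particular:
\begin{equation}\label{inj}
b \text{ is injective on } S_{b'} \text{ if } g(b,b')\ne0 .
\end{equation}

For endomorphisms $\Phi,Z$ of $S_X$ put $\Lambda_\Phi Z=3\Phi Z+Z\Phi$.

\begin{prop}\label{red}
\begin{itemize}
\item[1)] For every null bivector $b$,
$$
b\,\cR(b)\,b=-96\,A_b\,b,\qquad A_b=F_b^2+c_b\in\End S_b,
$$
where the scalar $c_b$ is defined by $bR(b)b=-96c_bb$.
\item[2)] For every null vector $X\ne0$ there are $\Phi'\in\wedge^3V_X$ and
$C\in\End V_X$ such that, with $\Phi=F_X$, for all $Y\perp X$,
$$
X\cR(X,Y)X=4\,\cR_YX,\qquad
\cR_Y=\Lambda_\Phi^2Y+\Lambda_{\Phi'}Y+C(Y)\in\End S_X .
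$$
\end{itemize}
\end{prop}
\begin{pf}
1) Terms beginning or ending with $X$ or $Y$ drop out. Apart from $bR(b)b$
there remains $-6\,bFbFb=-96F_b^2b$.

2) Terms beginning or ending with $X$ drop out, and $XY=-YX$. By \eqref{sand},
the terms $-YFXF$, $-6FXYF$ and $9FXFY$ of $Q$ give $4Y\Phi^2X$,
$24\Phi Y\Phi X$ and $36\Phi^2YX$. The tensors $R'$ and $R$ give the other two
summands, with $\Phi'=-\frac12(\nabla_XF)_X$ and $C(Y)=\frac12R(X,Y)_X$.
\end{pf}

\section{Reduction of the classification to null planes}
In this section $V$ and $S$ are complex. Let $\cC$ be the cone of null
bivectors. Its projectivization $\cG$ is the Grassmannian of null planes, a
smooth irreducible projective variety of dimension 15.

\begin{lemma}\label{codim}
Let $K\subset S$ and $\dim K\le3$. The open set $\cG_K$ of all $[b]$ for which
$b|K$ is injective has a complement of codimension at least $2$ in $\cG$.
\end{lemma}
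\begin{pf}
The function $d(\nu)=\dim\{[b]\mid b\nu=0\}$ on $P(S)$ is invariant and upper
semicontinuous. By (S1) it takes its maximum at a pure spinor $\nu$. Let $L$ be
the annihilator of $\nu$, and let $\Pi$ be the plane of $b$. All null vectors of
$L^\perp$ lie in $L$. So if $\Pi\cap L=0$, then $\Pi\cap L^\perp=0$, and there is
a null bivector $b'\in\wedge^2L$ with $g(b,b')\ne0$. Since $\nu\in S_{b'}$, we
get $b\nu\ne0$ from \eqref{inj}. The null planes meeting $L$ depend on at most
$4+7$ parameters, so $d\le11$. Therefore the complement of $\cG_K$ has
dimension at most $11+\dim P(K)\le13$.
\end{pf}

\begin{lemma}\label{irr}
A traceless $u\in\wedge^2V^*\otimes S$ with $b\,u(b)=0$ for all $b\in\cC$ is
zero.
\end{lemma}
\begin{pf}
The module $\wedge^2V^*\otimes S$ is the sum of three irreducible modules, with
highest weights $(\frac32,\frac32,\frac12,\frac12,\frac12)$,
$(\frac32,\frac12,\dots,\frac12)$ and $(\frac12,\dots,\frac12)$, and
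$V^*\otimes S$ is the sum of the last two. The trace of
$X\vartheta(Y)-Y\vartheta(X)$ is $9\vartheta(Y)+Y\sum e^a\vartheta(e_a)$, and
this operator on $V^*\otimes S$ has the eigenvalues $9$ and $20$. So the trace
is onto, and its kernel is irreducible. It remains to find one traceless $u$
with $b\,u(b)\not\equiv0$. Take $u=b_0\otimes\nu$, where $b_0\in\cC$ and
$0\ne\nu\in S_{b_0}$.
\end{pf}

\begin{prop}\label{rig}
Let $K'\subset K\subset S$ and $\dim K\le3$. Let
$T\in\wedge^2V^*\otimes\End S$ be traceless and vanish on $K^\perp$. If
$bT(b)$ vanishes on $(bK')^\perp\subset S_b$ for a Zariski dense set of
$b\in\cC$, then $T$ vanishes on $K'^\perp$. In particular $(K'=0)$, the
operators $bT(b)b$ for such a set of $b$ determine $T$.
\end{prop}
\begin{pf}
Extend a basis of $K'$ to a basis $(\nu_j)$ of $K$. Then
$T(\cdot)s=\sum\langle\nu_j,s\rangle u^j$ with traceless $u^j$, and
$$
bT(b)t=\sum(b\nu_j,t)\,b\,u^j(b),\qquad t\in S_b .
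$$
For $[b]\in\cG_K$ the $b\nu_j$ are independent. Hence, if $\nu_j\notin K'$, the
polynomial $b\,u^j(b)$ vanishes on a dense set, and $u^j=0$ by Lemma \ref{irr}.
\end{pf}

Since $A_b$ is self adjoint, the last formula and the proposition give:

\begin{cor}\label{image}
Suppose that $\cR\ne0$ vanishes on $K^\perp$, where $\dim K\le3$. Then
$A_bS_b\subset bK$ for all $b\in\cC$, and $A_b\ne0$ on a Zariski dense open
subset of $\cC$.
\end{cor}

\section{Construction of the models}
Let $W$ be a pseudo Euclidean space of signature $(4,3)$ or $(0,7)$, let
$\varphi\in\wedge^2W$ and $c\in\R$. We denote by $M(\varphi,c)$ the manifold
$\R^4\times W$ with
$$
g=2dx^1dy^1+2dx^2dy^2-48c\,(x^1dx^2)^2+g_W,\qquad F=b_0\wedge\varphi,
$$
where $\theta_i=dx^i$ and $b_0=\theta_1\wedge\theta_2$.

\begin{prop}\label{model}
$M(\varphi,c)$ is a background with $\nabla R=0$ and $\nabla F=0$. We have
\begin{equation}\label{Rmod}
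Q(X,Y)=24\,b_0(X,Y)\,\varphi^2b_0,\qquad R(X,Y)=24\,b_0(X,Y)\,c\,b_0 ,
\end{equation}
and $32-N$ is the rank of $\varphi^2+c$ on the $8$-dimensional spinor module of
$W$.
\end{prop}
\begin{pf}
The null forms $\theta_1,\theta_2$ are parallel, and so is $F$. Up to
symmetries, the only non zero component of the Riemann tensor is
$$
g([\nabla_1,\nabla_2]\partial_2,\partial_1)=-\tfrac12\partial_1^2g_{22}=48c,
\qquad\partial_i=\partial/\partial x^i .
$$
As $[b_0,\partial_2]=2\theta_1$, this gives the formula for $R$, and also
$\operatorname{Ric}=0$. Clearly $F\wedge F=0$. Every monomial of $\iota_XF$
contains $\theta_1$ or $\theta_2$, and these are orthogonal to
$\theta_1,\theta_2$ and $W$. Hence $g(\iota_XF,\iota_YF)=0$, and the field
equations hold.

Since $b_0^2=0$ and $b_0Xb_0=0$ for $X\in V$, we have $F^2=0$ and $FXF=0$. Only
the term $-6F(X\wedge Y)F$ of \eqref{Q} remains, and \eqref{sand} gives the
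formula for $Q$. Thus $\cR=24\,b_0\otimes E$ with $E=(\varphi^2+c)b_0$. The
endomorphism $E$ is $\nabla$-parallel and $E\beta_X=\beta_XE=0$. So $\ker E$ is
a $D$-invariant flat subbundle. It contains every Killing spinor, and therefore
$N=\dim\ker E$.
\end{pf}

\noindent{\bf Example 1:} Let $W=\R^{4,3}$, $c=0$ and
$\varphi=\theta_3\theta_4+\theta_5e$, where $\theta_3,\theta_4,\theta_5$ span a
null space and $e$ is a unit vector orthogonal to it. Then
$\varphi^2=2\theta_3\theta_4\theta_5e$ has rank one, so $N=31$. This is
$M_{31}$. At the point with position vector $v$, its Killing spinors are
$$
\exp(3Fv-vF)\,s,\qquad s\in\ker(\theta_1\theta_2\theta_3\theta_4\theta_5).
$$

\noindent{\bf Example 2:} Let $W=\R^{0,7}$ with orthonormal basis $(w_j)$, and
\begin{equation}\label{nf}
\varphi=a_1w_1w_2+a_2w_3w_4+a_3w_5w_6 .
\end{equation}
Then $\varphi^2$ has the four eigenvalues $-(a_1\pm a_2\pm a_3)^2$, each taken
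twice. For $a_1=a_2=a_3=c=1$ the rank of $\varphi^2+c$ is two, so $N=30$. This
is $M_{30}$. For $(a_1,a_2,a_3)=(1,1,0)$ and $c=0$ we get $N=28$.

\medskip
\noindent{\bf Remark 1:} Grade $V$ by giving $\theta_1,\theta_2$ the weight
$1$, a dual null pair the weight $-1$ and $W$ the weight $0$. Then $F$ has
weight $2$ and $R$ has weight $4$, while all weights of $V^*\otimes\End S$,
$\vee^2V$ and $\wedge^3V$ are at most $3$. So every equivariant polynomial with
values in these modules vanishes on the models if it is at least quadratic in
$F$, or involves $R$ or a covariant derivative. Higher order corrections of this
kind change neither the field equations nor the Killing spinors of $M_{31}$ and
$M_{30}$.

\section{Case of one normal spinor in arbitrary signature}
In this section $V$ is real or complex. We assume that $\cR\ne0$ and that $\cR$
vanishes on a hyperplane $\nu^\perp\subset S$. Null bivectors are taken in the
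complexification. For spinors $\eta,\eta'$ in $S_b$ or $S_X$, we write
$\eta\otimes\eta'$ for the operator $t\mapsto(\eta',t)\eta$.

\subsection{The normal spinor and the support of the flux}
\begin{lemma}\label{rk1}
Let $\varphi\in\wedge^2V_b$ and $\varphi^2+c=\lambda\,\eta\otimes\eta\ne0$ on
$S_b$. Then $c=0$ and $(\eta,\eta)=0$. Moreover, $\iota_Z\varphi=0$ for every
$Z\in V_b$ with $Z\eta=0$.
\end{lemma}
\begin{pf}
From $0=[\varphi,\eta\otimes\eta]=\varphi\eta\otimes\eta+\eta\otimes\varphi\eta$
we get $\varphi\eta=0$, hence $c=\lambda(\eta,\eta)$. Suppose that this number
is not zero. Then $\varphi$ is skew adjoint on the non degenerate space
$\eta^\perp$ and has square $-c$ there. This is impossible in dimension $7$.

If $Z\eta=0$, then $0=[Z,\varphi^2]=4\,\iota_Z\varphi\wedge\varphi$, and
$3$-forms act faithfully on $S_b$. If $\iota_Z\varphi\ne0$, it follows that
$\varphi$ is decomposable. Then $\varphi^2$ is a scalar and cannot have rank
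one.
\end{pf}

\begin{prop}\label{pure}
The spinor $\nu$ is pure, $c_b=0$ for all $b\in\cC$, and $F\in\wedge^4L^\perp$,
where $L\subset V$ is the annihilator of $\nu$.
\end{prop}
\begin{pf}
We may work over $\C$. By Corollary \ref{image}, Lemma \ref{rk1} applies to
$\varphi=F_b$ and $\eta=b\nu$ for generic $b$. So $c_b$ and
$\langle\nu,b\nu\rangle$ vanish on $\cC$. Since $\cC$ spans $\wedge^2V$, we get
for all $B,B'\in\wedge^2V$
$$
\langle\nu,B\nu\rangle=0,\qquad
\langle B\nu,B'\nu\rangle=-\tfrac12\langle\nu,[B,B']\nu\rangle=0 .
$$
Thus $\C\nu+\so(V)\nu$ is isotropic, and the orbit of $[\nu]$ in $P(S)$ has
dimension at most 15. By (S1), $\nu$ is pure.

The last statement of Lemma \ref{rk1} says that
\begin{equation}\label{van}
F(X,Y,Z,U)=0,\qquad X,Y\in\Pi,\quad Z\in L\cap\Pi^\perp,\quad U\in\Pi^\perp,
\end{equation}
for a generic null plane $\Pi$. The pairs $(Z,\Pi)$ with $Z\in L$,
$Z\perp\Pi$ and $Z\notin\Pi$ form an irreducible variety, as one sees by
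projecting to $Z$. This variety dominates $\cG$. Hence \eqref{van} holds for all
these pairs.

Fix $Z\in L\setminus0$ and a null vector $Z'$ with $g(Z,Z')=1$. On
$\langle Z,Z'\rangle^\perp\cong\C^9$, the $2$-form $F(\cdot,\cdot,Z,Z')$
vanishes on all null planes, and the $3$-form $F(\cdot,\cdot,Z,\cdot)$ vanishes
on all null $3$-spaces. Both are zero, because $\wedge^2\C^9$ and
$\wedge^3\C^9$ are irreducible. So $\iota_ZF=0$.
\end{pf}

In the real case $L$ is real, so the signature must be $(6,5)$.

\subsection{The normal form}
\begin{prop}\label{P31}
We have $R=0$ and $\nabla F=0$. There are a basis $(\theta_i)$ of $L$ and a unit
vector $e\in L^\perp$ such that
$F=\theta_1\theta_2(\theta_3\theta_4+\theta_5e)$.
\end{prop}
\begin{pf}
Choose $e\in L^\perp$ with $e^2=1$ and write $F=F_4+F_3e$, where
$F_r\in\wedge^rL$. Since $c_b=0$, we have $b\cR(b)b=bQ(b)b$ on $\cC$. A
generator of $\wedge^5L$ has image $\langle\nu\rangle$ and kernel $\nu^\perp$.

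We first show that $F_3$ is decomposable or zero. Otherwise
$F_3=\theta_5\psi$ with $\psi=\theta_1\theta_2+\theta_3\theta_4$ in some basis.
After adding a vector of $L$ to $e$, we may assume that
$$
F=\theta_5\psi e+t\psi^2
$$
with a scalar $t$. Choose $a_1,\dots,a_5\perp e$ spanning a null space, with
$\theta_ia_j+a_j\theta_i=\delta_{ij}$. Put
$$
P=\theta_5\psi^2,\qquad\xi=2g(\theta_5,\cdot),\qquad
Z_{X\wedge Y}=\xi(X)Y-\xi(Y)X,
$$
and extend $B\mapsto Z_B$ linearly to $\wedge^2V$.

Give $\theta_1,\dots,\theta_4$ the bidegree $(1,0)$, $\theta_5$ the bidegree
$(0,1)$, and the $a_i$ the opposite bidegrees. Then the bidegrees in $\End S$
are at most $(4,1)$, and $P$ spans the part of bidegree $(4,1)$. It follows that
$F^2=0$ and $FYF=\xi(Y)P$. It also follows that $FBF=0$ for all basis bivectors
$B$ except the following, where $i,j\le4$:
\begin{gather*}
Fa_5a_iF=\theta_5\psi a_i\psi=\tfrac12(Pa_i-a_iP),\\
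Fa_5eF=-Pe,\qquad Fa_ia_jF\in\langle Pe\rangle .
\end{gather*}
In the first line we used $[\psi,[\psi,a_i]]=0$. Altogether,
$$
FBF=\tfrac12(PZ_B-Z_BP)-\tfrac16\,\omega(B)Pe,\qquad
\omega\in24\,\theta_5\wedge e+\wedge^2L,
$$
and \eqref{Q} becomes
$$
Q(B)=\omega(B)Pe+2Z_BP+6PZ_B .
$$

Now consider $T(B)=\omega(B)Pe+\frac43Z_BP$. It vanishes on $\nu^\perp$, since
$Pe=-eP$. It is traceless, since
$$
\sum_ae^a\omega(e_a,Y)Pe=12\,\xi(Y)P,\qquad
\sum_ae^aZ_{e_a\wedge Y}P=-9\,\xi(Y)P .
$$
For $b\in\cC$ the vector $Z_b$ lies in the plane of $b$, so $bT(b)b=bQ(b)b$.
Proposition \ref{rig} gives $\cR=T$. But the component of degree $4$ of
$(T-Q)(B)$ is $-\frac{20}3\iota_{Z_B}P$, which is not zero for
$B=a_5\wedge a_1$. This contradicts Lemma \ref{deg}.

So $F_3$ is decomposable or zero, and the same holds for $F_4$ because
$\dim L=5$. A $3$-space and a $4$-space in $L$ have a plane in common. Hence
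$F=\theta_1\theta_2\varphi$ with
$\varphi\in\wedge^2\langle\theta_3,\theta_4,\theta_5,e\rangle$ for some basis of
$L$. Then $Q$ is given by \eqref{Rmod}, and $\varphi^2=\varphi\wedge\varphi$ is
a multiple of $\theta_3\theta_4\theta_5e$. So $Q$ is traceless and vanishes on
$\nu^\perp$. Proposition \ref{rig} gives $\cR=Q$, and Lemma \ref{deg} gives
$R=0$ and $\nabla F=0$.

Finally, $\cR\ne0$ means that $\varphi\wedge\varphi\ne0$. In a suitable basis
$\varphi=\theta_3\theta_4+\theta_5(e+\ell)$ with $\ell\in L$, and we replace $e$
by $e+\ell$.
\end{pf}

\section{Case of signature $(2,9)$}
In this section $V=\R^{2,9}$. We assume that $\cR\ne0$ and that $\cR$ vanishes
on $K^\perp$, where $K\subset S$ and $\dim K\le3$. For a real null bivector $b$
the space $V_b$ is negative definite, and therefore the form on $S_b$ is
definite. Let $\cC_0$ be the set of real $b$ with $[b]\in\cG_K$ and $A_b\ne0$.
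It is Zariski dense in $\cC$ by Corollary \ref{image}.

\subsection{The flux as a bilinear invariant}
For $\kappa=\nu\wedge\nu'\in\wedge^2S$ we define a $4$-form by
$\Psi_\kappa(\alpha)=\langle\nu,\alpha\nu'\rangle$, $\alpha\in\wedge^4V$. Its
reduction along $b$ is
\begin{equation}\label{psi}
(\Psi_\kappa)_b(B)=(b\nu,Bb\nu'),\qquad B\in\wedge^2V_b .
\end{equation}

\begin{prop}\label{bil}
For $b\in\cC_0$ the $2$-form $F_b$ has the normal form \eqref{nf} with
$a_1=a_2=a_3\ne0$. There is a plane $K'=\langle\nu_1,\nu_2\rangle\subset K$ such
that $F=\Psi_{\nu_1\wedge\nu_2}$, $A_bS_b=bK'$ for $b\in\cC_0$, and $\cR$
vanishes on $K'^\perp$.
\end{prop}
\begin{pf}
Let $b\in\cC_0$ and write $F_b$ as in \eqref{nf}. Since
$0<\operatorname{rk}A_b\le3$, exactly three of the numbers
$(a_1\pm a_2\pm a_3)^2$ coincide. After changing signs of basis vectors, the
exceptional one is $(a_1+a_2+a_3)^2$. Equality of the other three means
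$a_1a_2=a_2a_3=a_3a_1$. This product is not zero, as otherwise all four would
coincide. So $a_1=a_2=a_3=a\ne0$, and $A_bS_b$ is the plane on which
$F_b^2=-9a^2$.

By Corollary \ref{image}, this plane has a basis $b\nu,b\nu'$ with
$\nu,\nu'\in K$. The $2$-form \eqref{psi} is invariant under the centralizer
$\mathfrak u(3)$ of $F_b$ and does not vanish on $F_b$. So it is a non zero
multiple of $F_b$. Thus $F_b$ lies in the image of
$$
j_b:\wedge^2K^{\C}\longrightarrow\wedge^2V_b^{\C},\qquad
\kappa\longmapsto(\Psi_\kappa)_b .
$$

Every element of $\wedge^2K^\C$ is decomposable. Hence, by (S2), $j_b$ is
injective for all complex $[b]\in\cG_K$. By density, $F_b=j_b(\kappa(b))$ on all
of $\cG_K$, with a regular map $\kappa:\cG_K\to\wedge^2K^\C$. By Lemma
\ref{codim}, this map extends to $\cG$. It is therefore constant, and its value
$\kappa=\nu_1\wedge\nu_2$ is real.

The form $F-\Psi_\kappa$ vanishes on all complex null $4$-spaces. It is zero,
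because $\wedge^4\C^{11}$ is irreducible. By construction $A_bS_b=bK'$ for
$b\in\cC_0$, and the last claim follows from Proposition \ref{rig}.
\end{pf}

\subsection{Reduction along null lines}
\begin{lemma}\label{line}
Let $X$ be a real null vector such that $\eta_1=X\nu_1$ and $\eta_2=X\nu_2$ are
independent. Then there is a real null bivector $b=X\wedge Y$ with $bK'=0$.
\end{lemma}
\begin{pf}
We have to find a non zero null vector of $V_X\cong\R^{1,8}$ which annihilates
$\eta_1$ and $\eta_2$.

\smallskip
\noindent{\it A symmetry group.} Extend $S_X$ to a semi spinor module of
$\R^{1,9}=V_X\oplus\R n$. By (S4) there is a hyperbolic plane
$H\subset\R^{1,9}$ such that each $\eta_i$ is annihilated by one of its two null
lines. So each $\eta_i$ lies in a semi spinor module of
$\Spin(H^\perp)=\Spin(8)$. Choose $\R^7\subset H^\perp\cap n^\perp$. Both semi
spinor modules restrict to the spinor module of $\Spin(7)$. By (S3),
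$\eta_1,\eta_2$ are fixed by a group $SU(3)$ which acts on
$V_X=V_3\oplus V_6$ trivially on $V_3$ and in the standard way on $V_6$.

By Proposition \ref{bil}, the form $\Phi=F_X$ is $SU(3)$-invariant, and the
operators $\cR_Y$ of Proposition \ref{red} vanish on
$\langle\eta_1,\eta_2\rangle^\perp$. The latter condition is affine in
$(\Phi',C)$. Averaging, we may assume that $\Phi'$ and $C$ are invariant too.

\smallskip
\noindent{\it Invariant forms.} Write $V_6^\C=W^+\oplus W^-$ and
$$
S_X^\C=S^0\oplus S^1\oplus S^2\oplus S^3,\qquad S^d=\C^2\otimes\wedge^dW^+,
$$
so that $W^\pm S^d\subset S^{d\pm1}$. Let $\Gamma$ act on $S^d$ as $(-1)^d$.
Vectors, bivectors and trivectors of $V_3^\C$ act as $\sigma\Gamma$, $\sigma$
and $x\Gamma$ respectively, where $\sigma\in\mathfrak{sl}(2,\C)$ and $x\in\C$. A
multiple $J$ of the K\"ahler form of $V_6$ acts on $S^d$ as $3-2d$. Hence
$$
\Phi=x\Gamma+\sigma\Gamma J+\rho,\qquad\rho\in\wedge^3W^+\oplus\wedge^3W^-,
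$$
and similarly for $\Phi'$. On $S^0,\dots,S^3$ the operator $\Phi-\rho$ acts as
$$
\lambda_0=x+3\sigma,\quad\lambda_1=-x-\sigma,\quad
\lambda_2=x-\sigma,\quad\lambda_3=-x+3\sigma .
$$
The operator $\rho$ vanishes on $S^1\oplus S^2$ and interchanges $S^0$ and
$S^3$, where its square is a scalar $r$. As $\rho$ is real, $r=0$ implies
$\rho=0$. We denote the scalar $\sigma^2$ by $m$.

\smallskip
\noindent{\it The rank condition.} The operator
$\eta_1\otimes\eta_2-\eta_2\otimes\eta_1$ lies in
$\so(S_X)=\wedge^2V_X\oplus\wedge^3V_X$. Since $F=\Psi_{\nu_1\wedge\nu_2}$, a
non zero multiple $E$ of it has the $3$-form component $\Phi$. By invariance,
$E=\Phi+\tilde xJ+\tilde\sigma$. The spinors $\eta_i$ lie in $S^0\oplus S^3$,
which is orthogonal to $S^1\oplus S^2$. So $E|S^1=0$, which gives $\tilde x=x$
and $\tilde\sigma=\sigma$. Then
$$
E=4\sigma+(4x\Gamma+\rho)\quad\text{on}\quad S^0\oplus S^3=\C^2\otimes\C^2 .
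$$
The two summands act on different factors, and their squares are $16m$ and
$16x^2+r$. Since $E$ has rank two, it is singular on this space. Therefore
\begin{equation}\label{r}
r=16(m-x^2).
\end{equation}

\smallskip
\noindent{\it The curvature condition.} The map $C$ acts on $W^\pm$ by scalars
$c_\pm$. Let $Y\in W^\pm$ and $d\in\{1,2\}$. Then $\cR_Y|S^d=0$. Its component
in $S^{d\pm1}$ is
$$
\bigl((3\lambda_{d\pm1}+\lambda_d)^2+3\lambda'_{d\pm1}+\lambda'_d+c_\pm\bigr)Y,
$$
with the additional summand $9rY$ if $d\pm1\in\{0,3\}$. This yields
\begin{align*}
(2x+4\sigma)^2-2x'-4\sigma'+c_-&=0,\\
(2x+8\sigma)^2+2x'+8\sigma'+c_-+9r&=0,\\
(2x-4\sigma)^2+2x'-4\sigma'+c_+&=0,\\
(2x-8\sigma)^2-2x'+8\sigma'+c_++9r&=0.
\end{align*}
The trace free parts of the first two equations give $x\sigma=0$. The scalar
part of the alternating sum of all four gives $16m+3r=0$. With \eqref{r} we get
$4m=3x^2$, and so $x=m=r=0$.

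Thus $\rho=0$, and $E=4\sigma$ on $S^0\oplus S^3$, with $\sigma\ne0$ and
$\sigma^2=0$. The null vector $Y=\sigma\Gamma$ annihilates the image
$\langle\eta_1,\eta_2\rangle$ of $E$. It is a multiple of a real vector, because
$\Phi=Y\wedge J$ is real.
\end{pf}

\subsection{The normal form}
\begin{lemma}\label{plane}
There is a real null bivector $b_0$ such that $K'\subset S_{b_0}$.
\end{lemma}
\begin{pf}
For $\nu\in K'\setminus0$ define $\Omega_\nu\in\so(V)$ by
$g(\Omega_\nu X,Y)=\langle\nu,(X\wedge Y)\nu\rangle$. It is not zero, since
$\langle\nu,b\nu\rangle=(b\nu,b\nu)\ne0$ for $b\in\cC_0$.

Lemma \ref{line} applies to a generic real null vector $X$. Let $\Pi\ni X$ be
the plane of the resulting bivector $b$. Then $X\nu\in S_b$ and
$\langle\nu,S_b\rangle=0$. Since $\Pi^\perp$ preserves $S_b$, the vector
$\Omega_\nu X$ is orthogonal to $\Pi^\perp$. So $\Omega_\nu X\in\Pi$.

In particular $g(\Omega_\nu^2X,X)=0$ on the null cone, and $\Omega_\nu^2$ is a
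scalar. This scalar is zero because $\dim V$ is odd. Hence the image of
$\Omega_\nu$ is null and of even dimension, so it is a null plane $\Pi_\nu$. For
$\nu,\nu'\in K'\setminus0$ and generic null $X$, the vectors $X$, $\Omega_\nu X$
and $\Omega_{\nu'}X$ lie in one plane, and $X\notin\Pi_\nu+\Pi_{\nu'}$. So the
last two are proportional. It follows that all $\Pi_\nu$ are equal to one plane
$\Pi_0$.

Now let $0\ne X\in\Pi_0$. Then $\Omega_\nu X=0$. For every real null bivector
$b=X\wedge Y$ we get $(b\nu,b\nu)=0$, hence $YX\nu=0$. These vectors $Y$ span
$X^\perp$, which contains invertible elements of $C\!\ell(V)$. So $X\nu=0$.
\end{pf}

\begin{prop}\label{P30}
We have $\nabla F=0$, and $(V,g,F,R)$ is isomorphic to the corresponding data at
a point of $M_{30}$.
\end{prop}
\begin{pf}
By Lemma \ref{plane} and \eqref{sand}, the number
$F(\alpha)=\langle\nu_1,\alpha\nu_2\rangle$ depends only on $\alpha_{b_0}$.
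Choose $b\in\cC_0$ with $g(b,b_0)\ne0$, and let $W\cong V_b$ be the orthogonal
complement of the planes of $b$ and $b_0$. Then $F=b_0\wedge\varphi$ with
$\varphi\in\wedge^2W$, and $F_b=g(b,b_0)\varphi$. By Proposition \ref{bil},
after rescaling $b_0$ the form $\varphi$ is given by \eqref{nf} with
$a_1=a_2=a_3=1$. So $F$ is the flux of $M_{30}$.

The curvature $\cR^\circ=24\,b_0\otimes(\varphi^2+1)b_0$ of $M_{30}$ is
traceless. It vanishes on the orthogonal complement of the plane
$K^\circ=(\varphi^2+1)S_{b_0}$. Let $b\in\cC_0$ be arbitrary with
$g(b,b_0)\ne0$. Only one scalar $c$ satisfies $\operatorname{rk}(F_b^2+c)\le2$,
so $A_b^\circ=A_b$. Hence $bK^\circ=bK'$, and $K^\circ=K'$ by \eqref{inj}.
Proposition \ref{rig} now gives $\cR=\cR^\circ$, and Lemma \ref{deg} finishes
the proof.
\end{pf}

\section{Complete classification}
\begin{thm}\label{T31}
The background $M_{31}$ has exactly $31$ Killing spinors. Every real background
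with $N=31$ has signature $(6,5)$ and is locally isomorphic to $M_{31}$. Every
complex background with $N=31$ is locally isomorphic to its complexification.
\end{thm}

\begin{thm}\label{T30}
The background $M_{30}$ has exactly $30$ Killing spinors. Every background of
signature $(2,9)$ with $29\le N<32$ is locally isomorphic to $M_{30}$. In
particular, the values $29$ and $31$ do not occur in this signature.
\end{thm}

\begin{pf}
We prove both theorems together. The numbers of Killing spinors were computed in
Examples 1 and 2.

Let $M$ be a background as in one of the theorems. Since $M$ is simply connected
and $N<32$, the open set $M_0$ on which $\cR\ne0$ is not empty. At each point
the values of the Killing spinors form a space $K^\perp$ with $\dim K=32-N$, on
which $\cR$ vanishes. So Proposition \ref{P31}, respectively \ref{P30}, applies
at every point of $M_0$. In particular $\nabla F=0$ on $M_0$.

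In the first case $R=0$ on $M_0$. In the second case \eqref{Rmod} shows that $R$
is a fixed multiple of the tensor
$$
g\bigl(F(X,Y,\cdot,\cdot),F(Z,U,\cdot,\cdot)\bigr)=3\,b_0(X,Y)\,b_0(Z,U).
$$
In both cases $R$, and hence $\cR$, is $\nabla$-parallel on $M_0$. So $\cR$
cannot tend to zero along a path in $M_0$, and $M_0=M$.

Thus $M$ is locally symmetric with parallel flux, and its tensors $g,F,R$ agree
at every point with those of the model. By Cartan's theorem, a linear
isomorphism between these data is the differential of a local isometry. This
isometry preserves $F$, because $F$ is parallel. It may be chosen to preserve the
orientation, since $-\operatorname{Id}$ fixes $g$, $F$ and $R$. Finally, the
proof of Proposition \ref{model} shows that $\ker\cR$ is a $D$-invariant flat
subbundle. So $M$ has as many Killing spinors as the model.
\end{pf}

\noindent{\bf Remark 2:} The bound $29$ in Theorem \ref{T30} cannot be lowered,
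since Example 2 contains a background of signature $(2,9)$ with $N=28$.

\begin{thebibliography}{GGPR}
\bibitem[AC]{AC} D.~V.~Alekseevsky, V.~Cort\'es, {\it Classification of
$N$-(super)-extended Poincar\'e algebras and bilinear invariants of the spinor
representation of $\Spin(p,q)$}, Comm. Math. Phys. 183 (1997), 477--510.
\bibitem[BAIL]{BAIL} I.~A.~Bandos, J.~A.~de Azc\'arraga, J.~M.~Izquierdo,
J.~Lukierski, {\it BPS states in M-theory and twistorial constituents}, Phys.
Rev. Lett. 86 (2001), 4451--4454.
\bibitem[CLP]{CLP} M.~Cveti\v c, H.~L\"u, C.~N.~Pope, {\it M-theory pp-waves,
Penrose limits and supernumerary supersymmetries}, hep-th/0203229.
\bibitem[DGS]{DGS} E.~Di Bella, W.~A.~de Graaf, A.~Santi, {\it Some rigidity
results for supergravity backgrounds in 11 dimensions}, arXiv:2603.19923.
\bibitem[FP]{FP} J.~Figueroa-O'Farrill, G.~Papadopoulos, {\it Maximally
supersymmetric solutions of ten- and eleven-dimensional supergravities},
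hep-th/0211089.
\bibitem[FS]{FS} J.~Figueroa-O'Farrill, A.~Santi, {\it Spencer cohomology and
11-dimensional supergravity}, Comm. Math. Phys. 349 (2017), 627--660.
\bibitem[GH]{GH} J.~P.~Gauntlett, C.~M.~Hull, {\it pp-waves in 11-dimensions
with extra supersymmetry}, hep-th/0203255.
\bibitem[GP]{GP} J.~P.~Gauntlett, S.~Pakis, {\it The geometry of $D=11$ Killing
spinors}, JHEP 04 (2003) 039, hep-th/0212008.
\bibitem[GGP]{GGP} U.~Gran, J.~Gutowski, G.~Papadopoulos, {\it M-theory
backgrounds with 30 Killing spinors are maximally supersymmetric},
arXiv:1001.1103.
\bibitem[GGPR]{GGPR} U.~Gran, J.~Gutowski, G.~Papadopoulos, D.~Roest,
{\it $N=31$, $D=11$}, hep-th/0610331.
\bibitem[Ha]{Ha} F.~R.~Harvey, {\it Spinors and calibrations}, Academic Press,
1990.
\bibitem[Hu]{Hu} C.~M.~Hull, {\it Duality and the signature of space-time}, JHEP
11 (1998) 017, hep-th/9807127.
\bibitem[I]{I} J.~Igusa, {\it A classification of spinors up to dimension
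twelve}, Amer. J. Math. 92 (1970), 997--1028.
\bibitem[Mi]{Mi} J.~Michelson, {\it A pp-wave with 26 supercharges}, Class.
Quantum Grav. 19 (2002), 5935--5949.
\end{thebibliography}
\end{document}
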